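\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Smooth quasiconformal mappings]{Smooth quasiconformal mappings without inverse absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ntalampekos and Romney found a locally Lipschitz quasiconformal mapping of $\R^3$ that sends a planar set of positive area to a set of area zero. We show that such mappings can be of class $C^k$ for every finite $k$, on any $C^1$ submanifold of $\R^N$ of positive dimension and codimension. The least possible dilatation is of order $k^{N-1}$, and no example is $C^\infty$. More generally, for each $k\in\{1,2,\dots,\infty\}$ we determine which finite measures are carried, up to arbitrarily small mass, by the critical set of a $C^k$ quasiconformal mapping.
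\end{abstract}

\maketitle

\section{Introduction}

This paper determines how smooth a counterexample to Gehring's \emph{inverse absolute continuity problem} can be. The problem, recorded in \cite{BM}, is whether a quasiconformal mapping of $\R^{n+1}$, $n\ge2$, can send a subset of a smooth hypersurface with positive Hausdorff measure $\HH^n$ to an $\HH^n$-null set. For $n=1$ this behavior goes back to Beurling and Ahlfors \cite{BA}; see also Tukia \cite{Tuk}.

Ntalampekos and Romney \cite{NR} gave two examples for the plane $\R^2\times\{0\}\subset\R^3$. In the first, a set of full measure has null image. In the second \cite[Theorem 1.2]{NR}, a set of arbitrarily small measure is left out, and in return the mapping is locally Lipschitz. For quasisymmetric mappings onto abstract metric spaces, examples in all dimensions are due to Romney \cite{Rom}. Qiu and Wang \cite{QW} recently showed that, with such targets, every locally finite measure on a doubling space can be compressed to arbitrarily small dimension. The constructions in \cite{Rom,QW} do not give self-maps of Euclidean space.

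We fix the terminology. Let $N\ge2$. A homeomorphism $f\colon\R^N\to\R^N$ of class $W^{1,N}_{\mathrm{loc}}$ is \emph{$K$-quasiconformal} if $\|Df\|^N\le KJ_f$ almost everywhere. If $f$ is also $C^1$, then $J_f$ and $Df$ vanish on the same set. This is the \emph{critical set} $\Crit f$. A $C^k$ mapping is \emph{$k$-flat} on a set $E$ if its derivatives of orders $1,\dots,k$ vanish on $E$.

Our main theorem replaces Lipschitz continuity in \cite[Theorem 1.2]{NR} by any finite degree of smoothness, and it holds in all dimensions.

\begin{thm}\label{thm:main}
Let $1\le n<N$, and let $A$ be a Borel subset of a properly embedded $n$-dimensional $C^1$ submanifold $\Sigma\subset\R^N$. For every integer $k\ge1$ and every $\kappa>0$ there are a closed set $E\subset A$ and a $Ck^{N-1}$-quasiconformal mapping $f\colon\R^N\to\R^N$ of class $C^k$ such that
\[
\HH^n(A\setminus E)<\kappa\qquad\text{and}\qquad \HH^{n/k}(f(E))=0 .
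\]
The constant $C$ depends only on $N$.
\end{thm}

In particular, $\HH^n(f(E))=0$, while $f(\Sigma)$ has locally finite $\HH^n$-measure. Some measure must be left out when $A=\Sigma$, because $\HH^n(f(\Sigma))>0$ and $f$ sends null sets to null sets. It is remarked in \cite[Section 1]{NR}, with reference to \cite{HK}, that the dimension of the image cannot be made arbitrarily small. By Theorem \ref{thm:main}, that remark applies only when the dilatation is fixed.

The next theorem shows that the order $k^{N-1}$ is optimal and that $k=\infty$ is impossible.

\begin{thm}\label{thm:rigid}
Let $f\colon\R^N\to\R^N$ be $K$-quasiconformal and of class $C^k$, where $K\le k^{N-1}$. Then $\Crit f$ is discrete. Consequently, $\HH^t(E)>0$ implies $\HH^t(f(E))>0$ for all $E\subset\R^N$ and $t>0$. For every $K>k^{N-1}$, both conclusions can fail.
\end{thm}

Our construction does not use the structure of $\Sigma$, and it leads to a complete description of the measures to which it applies. Call a finite Borel measure $\mu$ on $\R^N$ \emph{$C^k$-critical} if for every $\kappa>0$ there is a quasiconformal mapping $f$ of $\R^N$ of class $C^k$ with $\mu(\R^N\setminus\Crit f)<\kappa$. Recall that the packing dimension $\dim_PA$ is the infimum of those $s$ for which $A$ is a countable union of bounded sets of upper box dimension at most $s$.

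\begin{thm}\label{thm:measures}
Let $\mu$ be a finite Borel measure on $\R^N$.
\begin{enumerate}[\upshape(i)]
\item $\mu$ is $C^1$-critical if and only if it is singular with respect to Lebesgue measure.
\item For $2\le k<\infty$, $\mu$ is $C^k$-critical if and only if it is carried by a countable union of sets, each of packing dimension less than $N$.
\item $\mu$ is $C^\infty$-critical if and only if it is purely atomic.
\end{enumerate}
\end{thm}

For finite $k$, the mappings in Theorems \ref{thm:main} and \ref{thm:measures} come from the following quantitative statement. We write $|A|$ for the Lebesgue measure of $A$.

\begin{thm}\label{thm:flat}
Let $\mu$ be a Radon measure on $\R^N$ carried by a Borel set $A$, and let $\kappa>0$. In each of the following cases there are a closed set $E\subset A$ with $\mu(A\setminus E)<\kappa$ and a $K$-quasiconformal mapping of $\R^N$ of class $C^k$ that is $k$-flat on $E$:
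\begin{enumerate}[\upshape(i)]
\item $|A|=0$ and $k=1$, with $K=K(N)$;
\item $\dim_PA<s<N$ and $1\le k<\infty$, with $K=C(N,s)k^{N-1}$.
\end{enumerate}
\end{thm}

We do not determine the best constant in Theorem \ref{thm:main}. Let $K_k$ be the infimum of the dilatations of the $C^k$ quasiconformal mappings of $\R^N$ for which inverse absolute continuity fails on a hyperplane. Our results give $k^{N-1}\le K_k\le Ck^{N-1}$.

\begin{question}
Does $K_k/k^{N-1}$ converge as $k\to\infty$? If so, what is the limit?
\end{question}

\subsection{Overview of the construction}

The outline comes from \cite{Rom,NR}. One contracts a ball at the cost of distorting a shell around it, and repeats this at smaller scales. A law of large numbers shows that contraction wins at most points, and the process is stopped at the others. The difficulty is to remove the distortion created in the shells. In \cite{NR} this is done by folding the plane.

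In Section \ref{sec:balls} we do it with two smooth perturbations that work for any singular measure. Suppose that the current derivative is far from conformal. If the logarithm of one of its singular values is relatively close to the mean of these logarithms, then a suitable oscillation reduces the distortion. Otherwise we use the gradient of a convex function that is nearly constant but has a definite Hessian on a given set of small volume.

In Section \ref{sec:scheme} we compose these mappings at random. The limit is $C^1$, and its derivative vanishes on most of the measure. In Section \ref{sec:iac} we postcompose with a mapping that is flat to high order on the image of the nonsmooth set. This way of gaining smoothness was used for quasiregular mappings by Bonk and Heinonen \cite{BH} and by Kaufman, Tyson and Wu \cite{KTW}.

We use the following standard facts about $K$-quasiconformal mappings of $\R^N$.
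\begin{enumerate}[\upshape(F1)]
\item Dilatations are submultiplicative under composition. A nonconstant locally uniform limit of $K$-quasiconformal mappings is $K$-quasiconformal \cite[Sections 21 and 37]{Vai}.
\item The inverse is quasiconformal, $J_f>0$ a.e., and $|f(E)|=\int_EJ_f$ for Borel sets $E$ \cite{Vai}. Moreover, $J_f\in L^p_{\mathrm{loc}}$ for some $p>1$ \cite{Geh}.
\item The inverse is locally H\"older continuous with exponent $K^{-1/(N-1)}$ \cite[Section III.1]{Ric}.
\end{enumerate}
If $\gamma>0$ is smooth, nondecreasing and constant near $0$, then $x\mapsto\gamma(|x|)x$ is a diffeomorphism. At $|x|=t$ its singular values are $\gamma(t)+t\gamma'(t)$ and, with multiplicity $N-1$, $\gamma(t)$. Its dilatation there is
\begin{equation}\label{eq:radial}
\bigl(1+t\gamma'(t)/\gamma(t)\bigr)^{N-1}.
\end{equation}
We fix a smooth nondecreasing function $\beta\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

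The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $N$. Constants $C_j$ depend also on $j$. Constants $L,L_j$ may depend on all the data, but not on the point or on the step of an iteration. All of them may change from line to line. The ball $B(x,r)$ is open.

\section{Quasiconformal mappings between balls}\label{sec:balls}

Let $F$ be an $N\times N$ matrix with $\det F>0$ and singular values $\sigma_1\ge\dots\ge\sigma_N$. Put
\[
\ell_i=\log\sigma_i-\tfrac1N\log\det F,\qquad \Phi(F)=\Bigl(\sum_i\ell_i^2\Bigr)^{1/2}.
\]
The function $\Phi$ measures distortion, and
\begin{equation}\label{eq:KPhi}
\|F\|^N\le e^{N\Phi(F)}\det F .
\end{equation}
The construction has a parameter $M$, which is always assumed to be sufficiently large in terms of $N$. We will keep $\Phi$ bounded while decreasing
\[
V(F)=\log\det F+M\Phi(F).
\]
The aim of this section is the following proposition.

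\begin{prop}\label{prop:basic}
There is $\Phi_*=\Phi_*(N,M)\ge2$ with the following property. Let $\det F>0$, $0<\eps\le M^{-3}$ and $0<\rho\le1$. Let $U$ be a nonempty bounded open set with $|U|\le\eps^N$. Put $d(x)=\rho+\dist(x,\R^N\setminus U)$, and call $x$ \emph{central} if $|x|\le1$ and $B(x,\rho)\subset U$.

Then there is a random $C^\infty$ diffeomorphism $G$ of $\R^N$, with finitely many outcomes, which is the identity outside $B(0,3)$ and satisfies the following at every point $x$.
\begin{enumerate}[\upshape(a)]
\item We have $e^{-M}\le\|DG\|\le CM^2$ and $\|DG\|\,\|(DG)^{-1}\|\le CM^2$. For $j\ge2$,
\[
\|(DG)^{-1}\|\,\|D^jG\|\le C_j\eps^{-j}d^{1-j}.
\]
\item $\Phi(F\,DG(x))\le\max\{\Phi(F)+C\eps,\ \Phi_*-2\}$.
\item If $x$ is central, then $\Phi(F\,DG(x))\le\max\{\Phi(F)-c,\ \Phi_*-2\}$ with probability at least $1/2$.
\item $\E\,V(F\,DG(x))-V(F)$ is at most $C\log M$. It is at most $-cM$ if $x$ is central.
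\end{enumerate}
\end{prop}

Note that $d\le2$, since $U$ has small volume. We first record some properties of $\Phi$. The symmetric space $GL^+(N)/(\R_+SO(N))$ is a complete, simply connected Riemannian manifold with bounded nonpositive curvature. Its distance is $\dist([F],[F'])=\Phi(F^{-1}F')$; see \cite[Chapter II.10]{BrH}. Hence
\begin{equation}\label{eq:triangle}
|\Phi(FF')-\Phi(F)|\le\Phi(F'),\qquad \Phi(I+Y)\le C\|Y\|\quad\text{if }\|Y\|\le\tfrac12 .
\end{equation}

For $\Phi(F)\ge1$ put $\lambda_i=\ell_i/\Phi(F)$. Let $\Lambda=\sum_i\lambda_i\,v_i\otimes v_i$, where the $v_i$ are orthonormal and $F^TFv_i=\sigma_i^2v_i$. Then
\begin{equation}\label{eq:taylor}
\Phi(F(I+Y))\le\Phi(F)+\tr(\Lambda Y)+C\|Y\|^2\qquad\text{if }\|Y\|\le c .
\end{equation}
Indeed, the left side is the distance from $[F^{-1}]$ to $[I+Y]$. By the Hessian comparison theorem, the distance from a point has Hessian bounded by $C$ wherever that distance is at least $1/2$. This bounds the quadratic term. If the $\sigma_i$ are distinct, the derivative of $\log\sigma_i$ in the direction $FY$ is $v_i\cdot Yv_i$. This identifies the linear term in that case, and in general by continuity.

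Since $\sum\lambda_i=0$ and $\sum|\lambda_i|\ge1$, we also have
\begin{equation}\label{eq:extreme}
\lambda_1\ge\frac1{2N},\qquad \lambda_N\le-\frac1{2N}.
\end{equation}

We define $G$ in three cases, using a threshold $\Phi_0=\Phi_0(N)\ge1$ given by Lemma \ref{lem:laminate}. Fix a smooth function $\chi\colon\R^N\to[0,1]$ supported in $B(0,3)$ and equal to $1$ on $B(0,2)$.

\subsection{Definition of $G$ when $\Phi(F)\ge\Phi_0$ and some $|\lambda_i|<1/(4N)$}\label{sec:osc}

By \eqref{eq:extreme}, this case occurs only for $N\ge3$ and $1<i<N$. The next lemma is a quantitative failure of rank-one convexity. Such a failure was found by Iwaniec \cite{Iwa} for the linear dilatation, and by Martin, Ghiba and Neff \cite{MGN} for functions of $\Phi$.

\begin{lemm}\label{lem:laminate}
There is $\Phi_0=\Phi_0(N)\ge1$ such that the following holds. If $\Phi(F)\ge\Phi_0$ and $|\lambda_i|<1/(4N)$ for some $i$, then there are vectors $a,\xi$ with $|a|\le1/4$ and $|\xi|=1$ such that
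\[
\Phi(F(I+t\,a\otimes\xi))\le\Phi(F)-ct^2\qquad\text{for }|t|\le1 .
\]
\end{lemm}

\begin{proof}
After rotations, $F=\diag(\sigma_1,\dots,\sigma_N)$. The numbers $p=\lambda_1-\lambda_i$ and $q=\lambda_i-\lambda_N$ lie in $[1/(4N),2]$. Hence $\theta_1=\sigma_i/\sigma_1$ and $\theta_2=\sigma_N/\sigma_i$ are at most $e^{-\Phi(F)/(4N)}$. We work in the span of $e_1,e_i,e_N$. In these coordinates put
\[
a=(\delta q,\,-p-q,\,p/\delta),\qquad \xi=(1/\delta,\,1,\,\delta),\qquad\text{where }\delta=\frac1{100N}.
\]
Since $a\cdot\xi=0$, the matrix $I+t\,a\otimes\xi$ has determinant $1$ and inverse $I-t\,a\otimes\xi$.

Multiplying $F$ by this matrix changes only the three singular values of the corresponding block. Their logarithms change by $u$, $v-u$ and $-v$, where
\begin{align*}
u(t)&=\log\|\diag(1,\theta_1,\theta_1\theta_2)(I+t\,a\otimes\xi)\|,\\
v(t)&=\log\|(I-t\,a\otimes\xi)\diag(\theta_1\theta_2,\theta_2,1)\|.
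\end{align*}
Write $F_t=F(I+t\,a\otimes\xi)$. Then
\[
\Phi(F_t)-\Phi(F)\le\frac{\Phi(F_t)^2-\Phi(F)^2}{2\Phi(F)}
=pu+qv+\frac{u^2+v^2+(u-v)^2}{2\Phi(F)}=:\Psi(t).
\]
We have $u(0)=v(0)=0$, $u'(0)=q$ and $v'(0)=-p$. Thus $\Psi(0)=\Psi'(0)=0$.

The operator norm is smooth near any matrix whose largest singular value is simple. Therefore $\Psi$ is a smooth function of the six variables $(t,\theta_1,\theta_2,1/\Phi(F),p,q)$ near the compact set $\{0\}^4\times[1/(4N),2]^2$. For $\theta_1=\theta_2=0$ we have $u=\log|e_1+t\delta q\xi|$ and $v=\log|e_N-t\delta a|$, so
\[
u''(0)=q^2(\delta^2+\delta^4-1)\le-\frac{q^2}2,\qquad
v''(0)=\delta^4q^2+\delta^2(p+q)^2-p^2\le-\frac{p^2}2 .
\]
Thus $\Psi''<0$ on that compact set. By continuity, $\Psi''(t)\le-c$ whenever $|t|\le c$ and $\Phi(F)\ge\Phi_0$, for a suitable $\Phi_0(N)$. Integrating twice and rescaling $a$ and $\xi$ proves the lemma.
\end{proof}

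Let $\theta$ be $0$ or $\pi/2$ with equal probabilities, and define
\[
G(x)=x+\eps\chi(x)\sin(\xi\cdot x/\eps+\theta)\,a .
\]
Then $DG=I+t(x)\,a\otimes\xi+O(\eps)$, where $t(x)=\chi(x)\cos(\xi\cdot x/\eps+\theta)$. In particular $\|DG-I\|\le1/2$, so $G$ is a diffeomorphism. Also $\|D^jG\|\le C_j\eps^{1-j}$, and (a) follows. Lemma \ref{lem:laminate} and \eqref{eq:triangle} give
\[
\Phi(F\,DG(x))\le\Phi(F)-c\,t(x)^2+C\eps .
\]
If $|x|\le1$, then $t(x)^2\ge1/2$ for at least one value of $\theta$. So $\Phi$ never increases by more than $C\eps$, and at a central point it decreases by $c$ with probability at least $1/2$. This proves (b) and (c). It also proves (d), because $|\log\det DG|\le C$ and $M$ is large.

\subsection{Definition of $G$ when $\Phi(F)\ge\Phi_0$ and all $|\lambda_i|\ge1/(4N)$}

This is the only case that uses the set $U$. The next lemma is in the spirit of the results on null sets and singular measures in \cite{ACP,DR}. Its proof is a variant of Gangbo's proof \cite{Gan} of Brenier's theorem. Optimal transport with $1$-Lipschitz gradient maps also appears in \cite{GJ}.

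\begin{lemm}\label{lem:convex}
Let $U\subset\R^N$ be a nonempty bounded open set, and define $R$ by $|B(0,R)|=|U|$. There is a convex function $\psi$ on $\R^N$ with $1$-Lipschitz gradient such that $|\nabla\psi|\le R$ everywhere and $\tr D^2\psi\ge1/2$ a.e.\ in $U$.
\end{lemm}

\begin{proof}
Let $Q$ be a closed ball whose interior contains $U+\overline B(0,R)$. For a continuous function $\varphi$ on $Q$, put
\[
\psi_\varphi(x)=\min_{q\in Q}\bigl(\varphi(q)+\tfrac12|x-q|^2\bigr),\qquad
\varphi^*(p)=\max_{q\in Q}\bigl(p\cdot q-\varphi(q)\bigr).
\]
We minimize
\[
\mathcal J(\varphi)=\int_U\psi_\varphi(x)\,dx+\int_{B(0,R)}\varphi^*(p)\,dp .
\]
This functional is continuous in the supremum norm. It does not change when a constant is added to $\varphi$.

The function $\widetilde\varphi(q)=\max_{|p|\le R}(p\cdot q-\varphi^*(p))$ is convex and $R$-Lipschitz on $\R^N$. It satisfies $\widetilde\varphi\le\varphi$ on $Q$ and $\widetilde\varphi^*\le\varphi^*$ on $B(0,R)$. Hence $\mathcal J(\widetilde\varphi)\le\mathcal J(\varphi)$. By the Arzel\`a--Ascoli theorem, the minimum of $\mathcal J$ over all continuous functions on $Q$ is attained at the restriction of a convex $R$-Lipschitz function $\varphi$ on $\R^N$.

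Let $\psi(x)$ be the minimum of $\varphi(q)+\frac12|x-q|^2$ over all $q\in\R^N$, and let $P(x)$ be the minimizing point. We use the standard properties of this envelope \cite{Mor}. The function $\psi$ is convex, its gradient is $1$-Lipschitz, and
\[
\nabla\psi(x)=x-P(x)\in\partial\varphi(P(x)),\qquad P^{-1}(q)=q+\partial\varphi(q).
\]
Thus $|\nabla\psi|\le R$. For $x\in U$, the point $P(x)$ is interior to $Q$, and $\psi(x)=\psi_\varphi(x)$.

The convex function $\varphi^*$ is differentiable at a.e.\ $p$. At such a point the maximum defining $\varphi^*(p)$ is attained only at $T(p)=\nabla\varphi^*(p)$. For continuous $\zeta$ and real $t\to0$ we therefore have
\[
(\varphi+t\zeta)^*(p)=\varphi^*(p)-t\zeta(T(p))+o(t),
\]
and the difference quotients are bounded by $\sup_Q|\zeta|$. On $U$ we have $\psi_{\varphi+t\zeta}\le\psi+t\,\zeta\circ P$. Minimality, used for both signs of $t$, gives $\int_U\zeta\circ P=\int_{B(0,R)}\zeta\circ T$. Hence
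\begin{equation}\label{eq:balance}
|U\cap P^{-1}(Z)|=|B(0,R)\cap T^{-1}(Z)|\qquad\text{for all Borel sets }Z\subset Q.
\end{equation}

Let $S\subset U$ be a compact set at each point of which $\nabla\psi$ is differentiable with $\|D^2\psi\|\le1/2$. For $x\in S$ the matrix $DP(x)$ is invertible. The fiber $P^{-1}(P(x))$ is convex, so it equals $\{x\}$. This means that $\partial\varphi(P(x))=\{\nabla\psi(x)\}$. If $T(p)=P(x)$, then $p\in\partial\varphi(P(x))$, because $P(x)$ is interior to $Q$. Consequently $T^{-1}(P(S))\subset\nabla\psi(S)$. By \eqref{eq:balance} and the area formula,
\[
|S|\le|U\cap P^{-1}(P(S))|\le|\nabla\psi(S)|\le2^{-N}|S| .
\]
So $|S|=0$. It follows that $\tr D^2\psi\ge\|D^2\psi\|>1/2$ a.e.\ in $U$.
\end{proof}

For our set $U$ the lemma gives $|\nabla\psi|\le C\eps$. We mollify $\nabla\psi$ at a variable scale. There is a smooth function $\widetilde d$ with $cd\le\widetilde d\le d/2$ and $\|D^j\widetilde d\|\le C_jd^{1-j}$. For example, take a multiple of the regularized distance \cite[Section VI.2]{Ste} from $(x,0)$ to the graph of the $1$-Lipschitz function $d$. Let $\omega$ be a fixed smooth probability density supported in $B(0,1)$, and put
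\begin{align*}
w(x)&=\chi(x)\int\nabla\psi\bigl(x+\eps\widetilde d(x)y\bigr)\,\omega(y)\,dy,\\
S(x)&=\chi(x)\int D^2\psi\bigl(x+\eps\widetilde d(x)y\bigr)\,\omega(y)\,dy .
\end{align*}
Then $Dw=S+O(\eps)$. The matrix $S$ is symmetric and $0\le S\le I$. At a central point we have $\widetilde d(x)\le\dist(x,\R^N\setminus U)$, so $\tr S(x)\ge1/2$.

The field $w$ is smooth, and $\|D^jw\|\le C_j(\eps d)^{1-j}$ for $j\ge1$. To see this at $x_0$, put $\delta=\eps\widetilde d$ and write the integral defining $w$ as
\[
\nabla\psi(x_0)+\int\bigl(\nabla\psi(z)-\nabla\psi(x_0)\bigr)\,\delta(x)^{-N}\omega\Bigl(\frac{z-x}{\delta(x)}\Bigr)dz .
\]
At $x=x_0$, the $j$-th derivatives of the kernel are at most $C_j\delta^{-N-j}$. On its support, $|\nabla\psi(z)-\nabla\psi(x_0)|\le\delta$.

Define $G=\id-\tau\Lambda w$, where $\tau=\tau(N)>0$ is small. Then $\|DG-I\|\le1/2$, and (a) holds. We have $\tr(\Lambda^2S)\ge(4N)^{-2}\tr S$ and $\|\Lambda S\|^2\le\tr S$. For small $\tau$, \eqref{eq:triangle} and \eqref{eq:taylor} therefore give
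\[
\Phi(F\,DG)\le\Phi(F)-\tau\tr(\Lambda^2S)+C\tau^2\tr S+C\eps\le\Phi(F)-c\tr S+C\eps .
\]
Properties (b), (c) and (d) follow as in Section \ref{sec:osc}.

\subsection{Definition of $G$ when $\Phi(F)<\Phi_0$}

Here there is room to contract. Let
\[
\Gamma(x)=\exp\bigl(-M\beta(M(1-|x|))\bigr)\,x .
\]
This mapping is the identity for $|x|\ge1$, and it equals $e^{-M}x$ for $|x|\le1-1/M$. The ratio of its singular values is at most $CM^2$, so $\Phi(D\Gamma)\le C\log M$. Moreover,
\[
\|(D\Gamma)^{-1}\|\,\|D^j\Gamma\|\le C_jM^{2j}\le C_j\eps^{-j}.
\]

Choose $z$ uniformly from the finite set $M^{-1}\mathbb Z^N\cap B(0,2)$, and define $G(x)=z+\Gamma(x-z)$. Then (a) holds. By \eqref{eq:triangle}, (b) and (c) hold with
\[
\Phi_*=\Phi_0+\sup\Phi(D\Gamma)+2 .
\]
The increment $V(F\,DG(x))-V(F)$ equals $0$ if $|x-z|\ge1$. It equals $-NM$ if $|x-z|\le1-1/M$, and for $|x|\le1$ this event has probability at least $c$. The remaining event has probability at most $C/M$ for every $x$, and on it the increment is at most $CM\log M$. This proves (d) and completes the proof of Proposition \ref{prop:basic}.

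\section{Covering and composition scheme}\label{sec:scheme}

We now compose rescaled copies of the mappings from Proposition \ref{prop:basic}.

\begin{prop}\label{prop:scheme}
Let $\mu$ be a finite Borel measure. Let $X$ be a compact set on which $r^{-N}\mu(B(x,r))\to\infty$ uniformly as $r\to0$. Let $\Omega\supset X$ be open, and let $\kappa>0$. Then there exist, for $m\ge0$,
\begin{itemize}
\item decreasing compact sets $X_m\subset X$ with $\mu(X\setminus\bigcap_mX_m)<\kappa$,
\item finite sets $Z_m\subset X_m$, and for each $z\in Z_m$ a ball of radius at most $1$ centered at $z$, such that the union $W_m$ of these balls contains $X_m$,
\item $C^\infty$ diffeomorphisms $f_m$ of $\R^N$, equal to the identity outside a fixed compact subset of $\Omega$,
\end{itemize}
with the following properties.
\begin{enumerate}[\upshape(i)]
\item Each $f_m$ is $e^{N\Phi_*}$-quasiconformal.
\item Outside $W_m$ we have $f_{m+1}=f_m$. On $W_m$,
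\[
|f_{m+1}-f_m|+\|Df_m\|+\|Df_{m+1}\|\le Le^{-cMm}.
\]
\item Suppose that $0<s<N$ and that $r^{-s}\mu(B(x,r))$ is bounded away from zero for $x\in X$ and $0<r\le1$. Then, with $a=C/(N-s)$,
\[
\#Z_m\le LM^{am},\qquad \sup_{\R^N}\|D^jf_m\|\le L_jM^{ajm}\quad(j\ge1).
\]
\end{enumerate}
\end{prop}

We construct these objects at random and select an outcome at the end. Each step has finitely many outcomes, so there is no difficulty with measurability. Start with $f_0=\id$ and $X_0=X$. Fix $h_*\in(0,1]$ so that the closed $h_*$-neighborhood of $X$ lies in $\Omega$.

\subsection{The inductive step}

Suppose that $f_m$ and $X_m$ have been defined and that $\Phi(Df_m)<\Phi_*$ everywhere. We track the scale at which $f_m$ is nearly affine and the remaining margin of distortion:
\begin{align*}
h_m(x)&=\sup\{r\in(0,h_*]:\ \|(Df_m)^{-1}D^2f_m\|\le1/r\text{ on }B(x,r)\},\\
\eta_m(x)&=\min\{1,\ \Phi_*-\Phi(Df_m(x))\}.
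\end{align*}
Put $\eps_m=M^{-3}\eta_m$ and $r_m=\eps_mh_m$. The function $h_m$ is positive and $1$-Lipschitz. Gronwall's inequality along a segment gives
\begin{equation}\label{eq:affine}
\|Df_m(x)^{-1}Df_m(y)-I\|\le40\eps_m(x)\qquad\text{if }|y-x|\le20r_m(x).
\end{equation}
For such $x$ and $y$, \eqref{eq:triangle} gives $|\eta_m(y)-\eta_m(x)|\le CM^{-3}\eta_m(x)$. Since $M$ is large, the values of each of $\eta_m,\eps_m,h_m,r_m$ at $x$ and $y$ differ by a factor of at most $10/9$. We use this repeatedly.

Choose a maximal set $Z_m\subset X_m$ for which the balls $B(z,r_m(z)/3)$ are disjoint. It is finite, and the balls $B(z,r_m(z))$, $z\in Z_m$, cover $X_m$. Let $B_z=B(z,3r_m(z))$ and $W_m=\bigcup_zB_z$. By comparing volumes, each $\overline{B_z}$ meets at most $C$ of the others. We can therefore color the balls with $\nu=\nu(N)$ colors so that balls of one color have disjoint closures.

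Fix $z\in Z_m$, and write $r=r_m(z)$ and $\eps=\eps_m(z)$. For $x\in X_m\cap B(z,4r)$, let $\rho_z(x)$ be the largest $\rho\in\{r,r/2,r/4,\dots\}$ such that
\begin{equation}\label{eq:stop}
\mu(B(x,\rho))\ge\Bigl(\frac{10\rho}{\eps r}\Bigr)^N\mu(B(z,5r)).
\end{equation}
By the hypothesis on $X$, these numbers exist and have a positive minimum $\rho_z$. Since $\mu(B(z,5r))>0$, they are at most $\eps r/10$. Let $U_z$ be the union of the balls $B(x,\rho_z(x))$. The $5r$-covering lemma and \eqref{eq:stop} give $|U_z|\le(\eps r)^N$.

In the coordinates $(x-z)/r$, apply Proposition \ref{prop:basic} with the matrix $F=Df_m(z)$, the number $\eps$, the set $(U_z-z)/r$, and $\rho=\rho_z/r$. This gives a random diffeomorphism $G_z$ that is the identity outside $B_z$. All points of $X_m\cap B(z,r)$ are central for it.

Choose a color uniformly at random, independently of the mappings $G_z$. Let $G_m$ equal $G_z$ on each ball $B_z$ of that color, and the identity elsewhere. Set
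\[
f_{m+1}=f_m\circ G_m .
\]

Let $x$ lie in a ball $B_z$ of the chosen color. Then $G_m(x)\in B_z$. By \eqref{eq:affine} and Proposition \ref{prop:basic}(a),
\begin{equation}\label{eq:error}
Df_{m+1}(x)=F\,(I+O(\eps))\,DG_z(x)=F\,DG_z(x)\,(I+O(M^2\eps)).
\end{equation}
Here $M^2\eps=\eta_m(z)/M$. Property (b) and \eqref{eq:triangle} now give $\eta_{m+1}(x)\ge(1-C/M)\eta_m(z)$. Hence
\begin{equation}\label{eq:margin}
\eta_{m+1}\ge\eta_m/2>0\qquad\text{everywhere.}
\end{equation}
So the induction can continue, and (i) follows from \eqref{eq:KPhi}.

To define the sets $X_m$, put $V_m(x)=V(Df_m(x))$ and $y_m(x)=\log(1/\eta_m(x))\ge0$. Note that $V_0=y_0=0$. For $m\ge1$ let
\begin{equation}\label{eq:Xm}
X_m=\Bigl\{x\in X_{m-1}:\ V_m(x)\le T-c_*Mm,\quad \sum_{l\le m}y_l(x)\le T+C_*m\Bigr\}.
\end{equation}
This set is compact. We next choose the constants $c_*$ and $C_*$, which depend only on $N$, and the large number $T$.

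\subsection{Most points survive}

Fix $x\in X$, and omit it from the notation. Let $\E_m$ denote expectation conditioned on all choices that determine $f_m$. Suppose that $x\in X_m$. With probability at least $1/\nu$, the chosen color is that of a ball for which $x$ is central.

By \eqref{eq:affine} and \eqref{eq:error}, on a chosen ball $V_{m+1}-V_m$ differs from $V(F\,DG_z)-V(F)$ by at most $C$. Hence property (d) gives
\begin{equation}\label{eq:drift}
\E_m(V_{m+1}-V_m)\le-cM/\nu+C\log M\le-2c_*M
\end{equation}
for a suitable $c_*(N)>0$. By (a), $|V_{m+1}-V_m|$ is bounded in terms of $N$ and $M$.

By (c) and \eqref{eq:error}, we have $y_{m+1}\le C$ with probability at least $p=1/(2\nu)$. By \eqref{eq:margin}, we always have $y_{m+1}\le y_m+1$. Therefore
\begin{equation}\label{eq:y}
\E_my_{m+1}\le(1-p)y_m+C,\qquad \E_my_{m+1}^2\le(1-p/2)y_m^2+C .
\end{equation}

Let $\mathbf 1_m$ be the indicator of the event $x\in X_m$. Since $\mathbf 1_m\le\mathbf 1_{m-1}$, induction in \eqref{eq:y} gives $\E(\mathbf 1_my_{m+1}^2)\le C$. Consider the two martingales
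\[
\sum_{l<m}\mathbf 1_l\,(y_{l+1}-\E_ly_{l+1}),\qquad \sum_{l<m}\mathbf 1_l\,(V_{l+1}-\E_lV_{l+1}).
\]
The variances of their increments are bounded in terms of $N$ and $M$, independently of $T$. Apply Doob's $L^2$ inequality on each range $m\le2^ipT$, at level $2^{i-1}pT$, and sum over $i\ge0$. Outside an event of probability $C(N,M)/T$, both martingales are then at most $pT+m$ for all $m$.

Assume that these bounds hold and that $x\in X_{m-1}$. Then \eqref{eq:drift} and \eqref{eq:y} give
\[
V_m\le pT+m-2c_*Mm,\qquad p\sum_{l\le m}y_l\le pT+Cm .
\]
For a suitable $C_*(N)$ and large $M$, it follows that $x\in X_m$. By induction, $x\in\bigcap_mX_m$.

By Fubini's theorem, the expected value of $\mu(X\setminus\bigcap_mX_m)$ is at most $C(N,M)\mu(X)/T$. We fix $T$, and then an outcome, for which this measure is less than $\kappa$.

Since $M\ge N$, \eqref{eq:KPhi} gives $N\log\|Df_m\|\le V_m$. Thus $\|Df_m\|\le Le^{-cMm}$ on $X_m$. By \eqref{eq:affine} the same holds on $W_m$. The mapping $G_m$ preserves each chosen ball, and $\|DG_m\|\le CM^2$. This proves (ii).

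\subsection{Control of the scales}

It remains to prove (iii). The idea is that each step increases the density of $\mu$ at the current scale by a controlled factor. Put
\[
\Theta(x,t)=\sup_{u\ge t}u^{-N}\mu(B(x,u)).
\]
This function is nonincreasing in $t$, and $\Theta(x,\theta t)\le\theta^{-N}\Theta(x,t)$ for $0<\theta\le1$.

For $x\in X_m$, let $\rho_m(x)$ be the least of the numbers $\rho_z(x)$, taken over the $z\in Z_m$ with $x\in B(z,4r_m(z))$. Let $z$ attain this minimum, and write $r=r_m(z)$ and $\eps=\eps_m(z)$. Inequality \eqref{eq:stop} fails at all larger radii of the form $2^{-i}r$, $i\ge0$. Also $\mu(B(z,5r))\le(9r)^N\Theta(x,r)$. Therefore
\begin{equation}\label{eq:density}
\Theta(x,\rho_m(x))\le C\eps^{-N}\Theta(x,r)\le C\eps_m(x)^{-2N}\Theta(x,h_m(x)).
\end{equation}

Let $B=B(x,\rho_m(x)/2)$. If a ball $B_z$ meets $B$, then $x\in B(z,4r_m(z))$. The distance from $B$ to the complement of $U_z$ is then at least $\rho_m(x)/2$. So the rescaled form of (a) gives
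\[
\|(DG_m)^{-1}D^2G_m\|\le\frac{C}{\eps_m(x)^2\rho_m(x)}\qquad\text{on }B.
\]
Moreover, $G_m(B)\subset B(x,h_m(x))$. By the chain rule and (a), on $B$ we have
\[
\|(Df_{m+1})^{-1}D^2f_{m+1}\|\le\frac{CM^4}{h_m(x)}+\frac C{\eps_m(x)^2\rho_m(x)}\le\frac C{\eps_m(x)^2\rho_m(x)}.
\]
Thus $h_{m+1}(x)\ge c\,\eps_m(x)^2\rho_m(x)$. Together with \eqref{eq:density}, this gives
\begin{equation}\label{eq:density2}
\Theta(x,h_{m+1}(x))\le\eps_m(x)^{-5N}\Theta(x,h_m(x)).
\end{equation}

By \eqref{eq:Xm}, $\prod_{l\le m}\eps_l(x)^{-1}\le LM^{4m}$ on $X_m$. Iterating \eqref{eq:density2} and then using \eqref{eq:density}, we obtain $\Theta(x,\rho_m(x))\le LM^{20Nm}$. Under the hypothesis of (iii), $\Theta(x,t)\ge L^{-1}t^{s-N}$ for $t\le1$. Hence
\[
r_m(x)\ge\rho_m(x)\ge L^{-1}M^{-20Nm/(N-s)}\qquad\text{for }x\in X_m .
\]
The bound for $\#Z_m$ follows, since the balls $B(z,r_m(z)/3)$ are disjoint. By (a) we also get
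\[
\|D^jG_m\|\le L_jM^{24Njm/(N-s)}\qquad\text{on }\R^N\text{ for }j\ge2 .
\]

Finally, $f_m=G_0\circ\dots\circ G_{m-1}$, so $Df_m$ is a product of $m$ factors. Each further differentiation raises the order of one factor and adds at most $m$ first-order factors. Thus $D^jf_m$ is a sum of at most $j!\,m^j$ terms. Each term has at most $jm$ first-order factors, and each of these is bounded by $CM^2$. Its other factors have total order at most $2j$. This gives the bound for $D^jf_m$ and completes the proof of Proposition \ref{prop:scheme}.

\section{Inverse absolute continuity}\label{sec:iac}

We first construct flat mappings on sets of small box dimension. The proof uses the ball construction of Jerrard \cite{Jer} and Sandier \cite{San}.

\begin{lemm}\label{lem:small}
Let $Y$ be a compact subset of an open set $\Omega$, with upper box dimension at most $1/10$. For every $k\ge1$ there is a $Ck^{N-1}$-quasiconformal mapping $g$ of class $C^k$ that is $k$-flat on $Y$ and is the identity outside a compact subset of $\Omega$.
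\end{lemm}

\begin{proof}
Let $\rho_0>0$ be small, and put $\rho_j=\rho_{j-1}^2$. Let $Y_j$ be the open $\rho_j$-neighborhood of $Y$. We may assume that $\overline{Y_0}\subset\Omega$.

We describe stage $j\ge1$, writing $\rho=\rho_j$. Cover $Y_j$ by at most $\rho^{-1/5}$ closed balls of radius $2\rho$ centered in $Y$. Whenever two balls meet, replace them by a ball that contains both and whose radius is the sum of their radii. Once the balls are disjoint, expand them about their centers, multiplying all radii by $e^t$ in time $t$. Merge again whenever two balls touch. Stop at time $t_*=\frac15\log(1/\rho)$. The sum of the final radii is at most $2\rho^{3/5}<\rho_{j-1}/2$, so the final balls lie in $Y_{j-1}$.

The mergers divide $[0,t_*]$ into at most $\rho^{-1/5}$ periods. Discard the periods shorter than $\rho^{1/5}$. The others have total length at least $t_*-1\ge t_*/2$. During a period of length $t$, each \emph{inner} ball $\overline B(z,u)$ grows to an \emph{outer} ball $\overline B(z,e^tu)$. The outer balls have disjoint interiors. Let $H=40(k+1)$. To this period we associate the smooth diffeomorphism given on each outer ball by
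\[
\Gamma(x)=z+(x-z)\exp\Bigl(-Ht\,\beta\Bigl(1-\frac1t\log\frac{|x-z|}u\Bigr)\Bigr),
\]
and by the identity elsewhere. On each inner ball it is a homothety with ratio $e^{-Ht}$. By \eqref{eq:radial} it is $(1+CH)^{N-1}$-quasiconformal. Since $u,t\ge\rho$, we have $\|\Gamma-\id\|_{C^k}\le L\rho^{-2k}$.

List these mappings as $\Gamma_1,\Gamma_2,\dots$, taking the stages in increasing order and the periods of each stage in reverse order. Every outer ball of $\Gamma_{i+1}$ lies in an inner ball of $\Gamma_i$. By induction, $g_i=\Gamma_1\circ\dots\circ\Gamma_i$ has constant derivative $b_iI$ on the inner balls of $\Gamma_i$, where $b_i$ is the product of the first $i$ ratios. Hence every $g_i$ is $(1+CH)^{N-1}$-quasiconformal, and
\[
g_{i+1}-g_i=b_i(\Gamma_{i+1}-\id).
\]

If $\Gamma_{i+1}$ belongs to stage $j\ge2$, then $b_i\le\rho_{j-1}^{H/10}=\rho_j^{2k+2}$. The differences from stage $j$ therefore have total $C^k$ norm at most $L\rho_j$. So $g_i$ converges in $C^k$ to a mapping $g$, which has the required dilatation by (F1). Near $Y$ we have $Dg_i=b_iI$, and $b_i\to0$. Thus $g$ is $k$-flat on $Y$.
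\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}

In case (i), the differentiation theorem for singular measures gives $r^{-N}\mu(B(x,r))\to\infty$ for $\mu$-a.e.\ $x$.

In case (ii), we claim that $\inf_{0<r\le1}r^{-s}\mu(B(x,r))>0$ for $\mu$-a.e.\ $x$. Cover $A$ by countably many compact sets of upper box dimension less than some $s'<s$. In one such set, consider the points $x$ with $\mu(B(x,2^{-j}))<2^{-js}$. They are covered by $L2^{js'}$ of these balls, so they have measure at most $L2^{-j(s-s')}$. The claim follows from the Borel--Cantelli lemma.

Choose a grid of open unit cubes $\Omega_1,\Omega_2,\dots$ whose boundaries are $\mu$-null. It suffices to treat the restriction of $\mu$ to each $\Omega_i$, with error less than $2^{-i}\kappa$, by a mapping that is the identity outside a compact subset of $\Omega_i$. These mappings can be pasted together, and a union of compact sets, one in each cube, is closed.

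So assume that $\mu$ is finite and carried by one cube $\Omega$. By Egorov's theorem and inner regularity, there is a compact set $X\subset A\cap\Omega$ that carries all but an arbitrarily small part of $\mu$ and satisfies the hypothesis of Proposition \ref{prop:scheme}. In case (ii), we can require the hypothesis of part (iii) as well. Apply the proposition, and put $E=\bigcap_mX_m$.

By part (ii) of the proposition, $f_m$ converges in $C^1$ to a mapping $f$ with $Df=0$ on $E$. By (F1), $f$ is $e^{N\Phi_*}$-quasiconformal. Taking $M=M(N)$ proves case (i).

In case (ii), choose $M=M(N,s)$ so large that $e^{cM}\ge M^{10a}$, with $c$ and $a$ as in Proposition \ref{prop:scheme}. Put $b=M^a$. Then
\[
\#Z_m\le Lb^m,\qquad \sup\|D^jf_m\|\le L_jb^{jm},\qquad \sup|f-f_m|\le Lb^{-10m}.
\]
Also $\|Df_m\|\le Lb^{-10m}$ on $W_m$. It follows that $f(W_m)$, $f_m(W_m)$ and $f_{m+1}(W_m)$ lie within distance $Lb^{-10m}$ of $f(Z_m)$.

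Let $Y=f(E\cup\bigcup_mZ_m)\subset\Omega$. This set is compact, because $Z_m$ is a finite subset of $X_m$ and the sets $X_m$ decrease to $E$. For every $m$ we have
\[
Y\subset f(W_m)\cup\bigcup_{l<m}f(Z_l).
\]
So $Y$ is covered by $Lb^m$ balls of radius $Lb^{-10m}$, and its upper box dimension is at most $1/10$.

Apply Lemma \ref{lem:small} to $Y$, with $2k$ in place of $k$. By Taylor's theorem, the resulting mapping $g$ satisfies
\[
\|D^ig(y)\|\le L\dist(y,Y)^k\qquad\text{for }y\in\Omega\text{ and }1\le i\le k.
\]
For $l\in\{m,m+1\}$ and $1\le j\le k$, the chain rule now gives
\begin{equation}\label{eq:Ck}
\|D^j(g\circ f_l)\|\le Lb^{-10km}\,b^{j(m+1)}\le Lb^{-m}\qquad\text{on }W_m .
\end{equation}
Outside $W_m$ we have $g\circ f_{m+1}=g\circ f_m$. Hence $g\circ f_m$ converges in $C^k$, and its limit is $g\circ f$. Since $E\subset W_m$ for all $m$, \eqref{eq:Ck} shows that $g\circ f$ is $k$-flat on $E$. Its dilatation is at most $Ce^{N\Phi_*}k^{N-1}$, and $\Phi_*$ depends only on $N$ and $s$. \qed

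\subsection{Proof of Theorem \ref{thm:main}}

Apply Theorem \ref{thm:flat}(ii) to the restriction of $\HH^n$ to $A$, with $s=N-1/2$. We obtain a closed set $E\subset A$ with $\HH^n(A\setminus E)<\kappa$, and a mapping $f$ with the required smoothness and dilatation that is $k$-flat on $E$.

Let $E'\subset E$ be compact and let $\delta>0$. By Taylor's theorem, $\diam f(S)\le\delta(\diam S)^k$ for all sets $S\subset E'$ of sufficiently small diameter. Therefore $\HH^{n/k}(f(E'))\le L\delta^{n/k}\HH^n(E')$, with $L$ independent of $\delta$. Since $\HH^n(E')<\infty$, it follows that $\HH^{n/k}(f(E))=0$. \qed

\subsection{Proof of Theorem \ref{thm:rigid}}

Suppose that $K\le k^{N-1}$. After translations, assume that $0\in\Crit f$ and $f(0)=0$. By (F3), $|f(x)|\ge L^{-1}|x|^k$ near $0$. So the Taylor polynomial of $f$ of order $k$ is nonzero. Let $P$ be its lowest nonzero homogeneous part, and let $m\le k$ be the degree of $P$.

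The mappings $x\mapsto r^{-m}f(rx)$ converge to $P$ in $C^1_{\mathrm{loc}}$ as $r\to0$. By (F1), $P$ is injective. Euler's identity gives $DP(x)x=mP(x)\ne0$ for $|x|=1$. Hence $Df(rx)\ne0$ for all $|x|=1$ and all sufficiently small $r>0$. Thus $\Crit f$ is discrete. Off this countable set $f$ is locally bi-Lipschitz, which gives the second conclusion.

Now let $K>k^{N-1}$, and choose $\alpha$ with $k<\alpha<K^{1/(N-1)}$. For small $\delta>0$ there is a smooth nondecreasing function $\gamma$ with
\[
\gamma=\delta^{\alpha-1}\text{ on }[0,\delta],\qquad \gamma=1\text{ on }[1/2,\infty),\qquad 1+t\gamma'/\gamma\le K^{1/(N-1)}.
\]
Center a copy of $x\mapsto\gamma(|x|)x$ at each of the points $\pm e_1/2$. This gives a $K$-quasiconformal diffeomorphism that is the identity outside $B(0,1)$ and is a homothety on two balls of radius $\delta$.

Precompose with rescaled copies of this diffeomorphism in those two balls, and continue in the same way. As in Lemma \ref{lem:small}, the dilatation remains at most $K$. The $m$-th correction has $C^k$ norm at most $L\delta^{(\alpha-k)m}$. The limit $f$ is therefore $C^k$, and it is $k$-flat on a self-similar Cantor set $E$. For $t=\log2/\log(1/\delta)$ we have $0<\HH^t(E)<\infty$. The argument used for Theorem \ref{thm:main} gives $\HH^t(f(E))=0$. \qed

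\subsection{Proof of Theorem \ref{thm:measures}}

Part (i) follows from Theorem \ref{thm:flat}(i) and from the fact that $J_f>0$ almost everywhere.

Suppose that $\mu$ satisfies the condition in (ii). Then all but an arbitrarily small part of $\mu$ is carried by a finite union of compact sets of upper box dimension less than $N$. Theorem \ref{thm:flat}(ii) applies to the restriction of $\mu$ to this union.

Conversely, let $f$ be quasiconformal and $C^2$. Let $S\subset\Crit f$ be compact, and let $S_r$ be its $r$-neighborhood, where $r\le1$. Then $\|Df\|\le Lr$ on $S_r$, so $|f(S_r)|\le Lr^N$. By (F2) and H\"older's inequality, there is $p>1$ such that
\[
|S_r|=\int_{f(S_r)}J_{f^{-1}}\le L|f(S_r)|^{1-1/p}\le Lr^{N-N/p}.
\]
Thus $S$ has upper box dimension at most $N/p<N$. A $C^2$-critical measure is carried by countably many such sets $S$. This proves (ii).

By Theorem \ref{thm:rigid}, a $C^\infty$ quasiconformal mapping has a countable critical set. So every $C^\infty$-critical measure is purely atomic. For the converse, take a smooth nondecreasing function $\gamma$ on $[0,\infty)$ with $\gamma(t)=t^2$ near $0$ and $\gamma(t)=1$ for $t\ge1$. The mapping $x\mapsto\gamma(|x|)x$ is $C^\infty$ and quasiconformal, and $0$ is a critical point. Rescaled copies in disjoint balls make any given finite set critical. This proves (iii). \qed

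\end{document}
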